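\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremV}{Voronin's theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
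\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\title{On universality of Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann zeta function is the Witten zeta function $\sum_V(\dim V)^{-s}$ of $\mathfrak{sl}_2$. We show that the Witten zeta function of every other complex simple Lie algebra is strongly universal in vertical strips that lie arbitrarily close to its abscissa of convergence. The proof applies to the zeta functions of a general class of products of linear forms, among them the diagonal Mordell--Tornheim series. It uses no Euler product, and the frequencies of these series are very far from being linearly independent.
\end{abstract}

\maketitle

\section{Introduction}

Universality entered the theory of Dirichlet series with the following result \cite{Vor}, which we give in its modern form.

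\begin{theoremV}
Suppose that $K\subset\{1/2<\re s<1\}$ is compact with connected complement, and that $f$ is continuous and zero-free on $K$ and holomorphic inside $K$. For every $\veps>0$, the set of $\tau\geq0$ with $\max_{s\in K}|\zeta(s+i\tau)-f(s)|<\veps$ has positive lower density.
\end{theoremV}

A function holomorphic in a vertical strip $\Omega$ is called \textbf{universal} in $\Omega$ if it has this property for all such $K\subset\Omega$. It is called \textbf{strongly universal} if $f$ may also have zeros.

Linnik and Ibragimov predicted that any reasonable Dirichlet series which continues beyond its half-plane of absolute convergence is universal somewhere; see the survey \cite{Mat}. The standard proofs model the series, or its logarithm, by a sum of independent random terms. The independence comes either from an Euler product or from linearly independent frequencies. In the second case Bayart and Kouroupis, building on \cite{Bay}, obtained a general criterion \cite[Theorem 1.1]{BK}.

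\begin{theoremA}
Let $D(s)=\sum_na_ne^{-\lambda_ns}$ have abscissas of convergence and absolute convergence $\sigma_c$ and $\sigma_a$. Suppose that the $\lambda_n$ are $\QQ$-linearly independent and satisfy the weak separation condition \textup{(WLC)} of \cite{BK}. Suppose also that $\sum_{x\le\lambda_n\le x+\alpha/x^2}|a_n|\gtrsim e^{(\sigma_a-\beta)x}$ for all $\alpha,\beta>0$ and all large $x$. Then $D$ is strongly universal in $\{(\sigma_c+\sigma_a)/2<\re s<\sigma_a\}$.
\end{theoremA}

Our purpose is to prove universality for a classical family to which neither approach applies. The \emph{Witten zeta function} \cite{Wit,Zag} of a complex simple Lie algebra $\mathfrak g$ is
\[
\zeta_{\mathfrak g}(s)=\sum_V(\dim V)^{-s},
\]
where $V$ runs over the isomorphism classes of finite-dimensional irreducible representations. Equivalently, one sums over the irreducible representations of the associated simply connected compact group. For example,
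\[
\zeta_{\mathfrak{sl}_2}(s)=\zeta(s),\qquad \zeta_{\mathfrak{sl}_3}(s)=\sum_{m,n\ge1}\Big(\frac{mn(m+n)}2\Big)^{-s}.
\]
If $\mathfrak g$ has rank $r$ and $k$ positive roots, the abscissa of convergence is $r/k$ \cite{LL,HS}. Continuation, poles and special values are studied in \cite{KMT,Rom,Au}. The frequencies satisfy a great many relations. For $\mathfrak{sl}_3$, the $N^2$ frequencies with $m,n\le N$ span a $\QQ$-vector space of dimension $O(N/\log N)$.

For $\vartheta>0$ we put
\[
\Omega_\vartheta=\Big\{s\in\CC:\ \frac rk-\Big(1+\frac1{rk}\Big)\vartheta<\re s<\frac rk-\vartheta\Big\}.
\]

\begin{theorem}\label{thm:witten}
Let $\mathfrak g$ be a complex simple Lie algebra of rank $r\geq2$ with $k$ positive roots. There is $\vartheta_0>0$ such that $\zeta_{\mathfrak g}$ is strongly universal in $\Omega_\vartheta$ for every $\vartheta\in(0,\vartheta_0)$.
\end{theorem}

Together with Voronin's theorem, this confirms the prediction of Linnik and Ibragimov for all simple Lie algebras. The restriction to zero-free targets, which is necessary for $\zeta$ by the Bohr--Landau theorem, turns out to be special to $\mathfrak{sl}_2$. The strips $\Omega_\vartheta$ are narrow, but they cover $\{r/k-\vartheta_0<\re s<r/k\}$, so the usual consequences hold on all of this region.

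\begin{corollary}\label{cor:values}
Let $\mathfrak g$ and $\vartheta_0$ be as above, and let $r/k-\vartheta_0<\sigma_1<\sigma<\sigma_2<r/k$.
\begin{itemize}
\item For every $n\geq0$, the curve $t\mapsto(\zeta_{\mathfrak g},\zeta_{\mathfrak g}',\dots,\zeta_{\mathfrak g}^{(n)})(\sigma+it)$ is dense in $\CC^{n+1}$.
\item For every $w\in\CC$, including $w=0$, and all large $T$, the equation $\zeta_{\mathfrak g}(s)=w$ has $\gtrsim T$ solutions with $\sigma_1<\re s<\sigma_2$ and $0<\operatorname{Im}s<T$.
\end{itemize}
\end{corollary}

By Weyl's formula, $\dim V$ is a product of linear forms in the shifted highest weight. We shall work with general products of this kind.

\begin{definition}\label{def:balanced}
Let $r\ge2$, and let $L_1,\dots,L_k$ be pairwise non-proportional linear forms on $\RR^r$ with nonnegative integer coefficients, where $L_j(x)=x_j$ for $j\le r$. Let $P$ be a rational multiple of $L_1\cdots L_k$ with $P(\NN^r)\subset\NN$. We call $P$ \textbf{balanced} if, for $1\le j<r$, every $j$-dimensional space of linear forms contains fewer than $jk/r$ of the $L_i$.
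\end{definition}

The case $j=1$ gives $k>r$. Let $\Gamma$ be the set of integer $r\times r$ matrices $\gamma$, whose entries have no common factor, such that $L_1\circ\gamma,\dots,L_k\circ\gamma$ are positive multiples of $L_1,\dots,L_k$ in some order. This set of symmetries is finite (Lemma \ref{lem:forms}). With $\one=(1,\dots,1)$, define
\[
Z(s)=\sum_{m\in\NN^r}P(m)^{-s},\qquad M(s)=\sum_{\gamma\in\Gamma}P(\gamma\one)^{-s}.
\]

\begin{theorem}\label{thm:main}
Let $P$ be balanced. Then $Z$ continues holomorphically to $\{\re s>r/k-1/(2k^2)\}$, apart from a simple pole at $r/k$. There is $\vartheta_0>0$ such that $Z$ is strongly universal in $\Omega_\vartheta$ whenever $0<\vartheta<\vartheta_0$ and $M$ has no zero in $\Omega_\vartheta$.
\end{theorem}

The condition on $M$ holds automatically when the identity is the only symmetry. We shall check it for all root systems and in the following case.

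\begin{corollary}\label{cor:MT}
For $r\ge2$ and $k=r+1$, the Mordell--Tornheim series $\sum_{m\in\NN^r}\big(m_1\cdots m_r(m_1+\dots+m_r)\big)^{-s}$ is strongly universal in $\Omega_\vartheta$ for all small $\vartheta>0$.
\end{corollary}

To our knowledge, universality of $\zeta_{\mathfrak g}$ has not been established before for any simple $\mathfrak g$ of rank at least two. The closest results concern other multiple series. Nakamura \cite{Nak} treated double series of Tornheim--Hurwitz type with transcendental parameters. Nakamura and Pa\'nkowski \cite{NP} found zeros of specialisations of multiple zeta functions that are polynomials in known universal functions. Andersson \cite{And} proved universality in several variables for series of Euler--Zagier type. Dependent frequencies are also the difficulty for Hurwitz zeta functions with algebraic parameter; see \cite{SS,Min}.

We describe the idea of the proof. Landau's mean value theorem, used as in \cite{BK}, reduces the problem to the random series $\sum_m\chi(P(m))P(m)^{-s}$, where $\chi$ is completely multiplicative. We must choose $\chi$ so that this series is close to a given function. We sort primes into cells, each cut out by a random Bohr set. Inside a cell, $\chi$ is given linear phases that follow the linear relations among the $L_i$. The phases cancel at the points $m$ where the normalised forms are all primes from one cell. By the theorem of Green, Tao and Ziegler there are enough such points to approximate any function.

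The main task is to show that all other terms, which involve the same primes, still form a convergent series. Here the Bohr sets are essential: primes are unlikely to share a cell unless they satisfy short linear relations, and such relations can be counted. Hashing linearly and then discarding collisions is a device familiar from the work of Coppersmith and Winograd \cite{CW}.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on balanced products and the results that we quote.
\item Section \ref{sec:moments} treats the continuation, the square moments and the random model.
\item Section \ref{sec:cells} constructs the cells.
\item Section \ref{sec:energy} contains the main estimate.
\item Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:examples} derives Theorem \ref{thm:witten} and the corollaries, and states two questions.
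\end{itemize}

\subsection*{Notation}
We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$, and $f\asymp g$ when $f\lesssim g\lesssim f$. Constants may depend on $P$ and on parameters that have been fixed. Constants in exponents depend only on $r$ and $k$. We put $\NN=\{1,2,\dots\}$ and $|x|=\max_j|x_j|$, and
\[
\cD_X=\{m\in\NN^r:\ X\le|m|<2X\},\qquad \ell_i=\frac{L_i}{L_i(\one)},\qquad \ell=\ell_1\cdots\ell_k.
\]
For real $t$, $\|t\|$ is the distance to $\ZZ$. The product of the primes dividing $n$ is $\rad n$. A \emph{character} is a completely multiplicative function from $\NN$ to the unit circle. A \emph{basis} is a set $I\subset\{1,\dots,k\}$ such that $(L_i)_{i\in I}$ is a basis of the space of linear forms. For a bounded open rectangle $U$, $A^2(U)$ is the Bergman space.

\section{Preliminaries}\label{sec:prelim}

From now on $P$ is balanced.

\subsection{Balanced products}

\begin{lemma}\label{lem:forms}
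\begin{itemize}
\item[(a)] If $T$ is linear and $L_i\circ T$ is a multiple of $L_i$ for each $i$, then $T$ is scalar.
\item[(b)] Any $k-1$ of the $L_i$ span the space of linear forms.
\item[(c)] For all real $w_1,\dots,w_k$ there is a basis $I$ with $\sum_{i\in I}w_i\geq\frac rk\sum_{i=1}^kw_i$. The inequality can be taken strict unless all $w_i$ are equal.
\item[(d)] Each $\gamma\in\Gamma$ is a positive diagonal matrix times a permutation matrix, and the permutation determines $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise the forms lie in two or more eigenspaces whose dimensions add up to $r$. These spaces contain fewer than $k$ of the forms in total.

(b) A hyperplane contains fewer than $k-k/r<k-1$ of the forms.

(c) Relabel so that $w_1\ge\dots\ge w_k$, and let $r_t$ be the rank of the first $t$ forms. Then $r_t>tr/k$ for $1\le t<k$. The basis $I$ chosen greedily has $r_t$ elements among the first $t$ indices. Hence
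\[
\sum_{i\in I}w_i-\frac rk\sum_{i=1}^kw_i=\sum_{t<k}\Big(r_t-\frac{tr}k\Big)(w_t-w_{t+1}).
\]

(d) The matrix $\gamma$ permutes the extreme rays of the cone spanned by the $L_i$, and these are the rays of the coordinates. Two elements of $\Gamma$ with the same permutation differ by a positive diagonal matrix that permutes the rays of the $L_i$. Some power of this matrix is scalar by (a), so the matrix is scalar. The normalisation of the entries then makes the two elements equal.
\end{proof}

The next lemma is a quantitative form of the computation of the abscissa in \cite{LL,HS}.

\begin{lemma}\label{lem:volume}
Let $\theta=1/(2k)$. There is $V>0$ such that, for $X,t\ge1$,
\begin{gather}
\sum_{m\in\cD_X}\Big(\frac X{\min_jm_j}\Big)^{\theta}P(m)^{-r/k}\lesssim1,\label{eq:walls}\\
\#\{m\in\NN^r:\ P(m)\le t\}=Vt^{r/k}+O\big(t^{(r-\theta)/k}\big).\label{eq:count}
\end{gather}
\end{lemma}

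\begin{proof}
We first show that $(\min_jx_j)^{-\theta}P(x)^{-r/k}$ is integrable on $\{x\in(0,\infty)^r:|x|=1\}$. After relabelling, it is enough to treat the part $x_1\le\dots\le x_r=1$. Put $t_j=x_j/x_{j+1}$, and let $k_j$ be the number of forms that involve only $x_1,\dots,x_j$. Then
\[
P(x)\asymp\prod_{j<r}t_j^{k_j},\qquad x_1=\prod_{j<r}t_j,\qquad dx_1\cdots dx_{r-1}=\prod_{j<r}t_j^{j-1}dt_j.
\]
The integral converges because $j-rk_j/k\ge1/k>\theta$. Homogeneity and comparison of the sum with an integral now give \eqref{eq:walls}.

Polar coordinates show that $\{x\in(0,\infty)^r:P(x)\le t\}$ has finite volume $Vt^{r/k}$, and that the integral of $(\min_jx_j)^{-\theta}$ over this set is $O(t^{(r-\theta)/k})$. Since $P$ increases in each variable, the left side of \eqref{eq:count} lies between the volume of the set and the volume of its part with $\min_jx_j\geq1$. The difference of these volumes is at most the integral just estimated.
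\end{proof}

\subsection{Three results from the literature}

The first is Landau's theorem, in the uniform version of \cite[Theorem 3.4]{BK}, for the frequency $(\log n)$.

\begin{lemma}\label{lem:landau}
Let $D(s)=\sum a_nn^{-s}$ converge somewhere, and let $\beta>(\sigma_c(D)+\sigma_a(D))/2$. Then $\frac1{2T}\int_{-T}^T|D(\sigma+it)|^2dt\to\sum|a_n|^2n^{-2\sigma}$ as $T\to\infty$, uniformly for $\sigma\ge\beta$.
\end{lemma}

The second is Bagchi's form \cite{Bag} of Pechersky's theorem; see \cite[Chapter 5]{Ste}.

\begin{lemma}\label{lem:pechersky}
Let $(f_n)$ be a sequence in a complex Hilbert space with $\sum\|f_n\|^2<\infty$ and $\sum|\langle f_n,g\rangle|=\infty$ for every $g\ne0$. Then the sums of the convergent series $\sum z_nf_n$ with $|z_n|=1$ form a dense set.
\end{lemma}

The third is a special case of the theorem on linear equations in primes \cite{GT1,GT2,GTZ}.

\begin{lemma}\label{lem:GTZ}
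Let $\psi_1,\dots,\psi_k:\ZZ^r\to\ZZ$ be affine forms with $\psi_i(0)=1$ and pairwise non-proportional linear parts. Let $\mathcal K\subset\RR^r$ be a compact box with nonempty interior on which the linear parts are positive. For large $N$ there are $\gtrsim N^r(\log N)^{-k}$ integer points of $N\mathcal K$ at which all $\psi_i$ are prime.
\end{lemma}

The condition $\psi_i(0)=1$ rules out local obstructions.

\subsection{A lemma on Laplace transforms}

Lemma \ref{lem:GTZ} only provides boxes of fixed proportions. We therefore need a substitute for the intervals of length $\alpha/x^2$ in Theorem A. The point of the next lemma is that $\eta_0$ does not depend on $g$.

\begin{lemma}\label{lem:laplace}
Let $U$ be a bounded open rectangle and let $b>\sup_U\re s$. There is $\eta_0>0$ with the following property. If $0\ne g\in A^2(U)$ and $\varphi(z)=\langle e^{-zs},g\rangle$, then there are arbitrarily large real $u$ such that
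\[
|\varphi(u)|\ge e^{-bu}\qquad\text{and}\qquad|\varphi(z)-\varphi(u)|\le\tfrac12|\varphi(u)|\quad\text{for }|z-u|\le\eta_0.
\]
\end{lemma}

\begin{proof}
The constants $A,A_1,A_2$ below depend only on $U$ and $b$. The entire function $\psi(z)=e^{bz}\varphi(z)$ satisfies $|\psi(z)|\le C_ge^{A|z|}$ and decays exponentially on the negative axis. It is not identically zero, since polynomials are dense in $A^2(U)$.

Moreover $\psi$ is unbounded on the positive axis. Otherwise, for small $\veps>0$, the function $e^{-\veps u}\psi(u)$ would decay exponentially at both ends of $\RR$. Its Fourier transform would be analytic, and compactly supported by the Paley--Wiener theorem, hence zero.

Choose $w\geq1$ with $e^w\geq C_g$ and with $|\psi(w)|\geq1$ as large as we wish. Put $F(z)=\psi(z)e^{-(z-w)^2/w}$. For real $t$ and $|y|\le w$,
\[
\log|F(w+tw+iy)|\le w\big(2+A(2+|t|)-t^2\big).
\]
Let $u$ be a point where $|F|$ attains its maximum on $\RR$. Then $|\psi(u)|\ge|F(u)|\ge|\psi(w)|\geq1$, so $u$ is large and positive. The displayed bound gives $|u-w|\le A_1w$, and $|F|\le e^{A_1w}$ on the strip $|\operatorname{Im}z|\le w$. By the three lines theorem, $|F(z)|\le|F(u)|e^{A_1|\operatorname{Im}z|}$ on that strip. For $|z-u|\le1$ we have $|(z-w)^2-(u-w)^2|\le(2A_1+1)w$, and therefore $|\varphi(z)|\le A_2|\varphi(u)|$. Cauchy's estimate finishes the proof.
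\end{proof}

\section{Square moments and the random model}\label{sec:moments}

Write $Z(s)=\sum_n\nu(n)n^{-s}$. If $P(m)=n$, each $m_j$ divides a fixed multiple of $n$. Hence $\nu(n)\lesssim n^\veps$ for every $\veps>0$, and by \eqref{eq:count},
\begin{equation}\label{eq:l2}
\sum_n\nu(n)^2n^{-2\sigma}<\infty\qquad\text{for }\sigma>r/(2k).
\end{equation}
Partial summation in \eqref{eq:count} gives the continuation stated in Theorem \ref{thm:main}.

In this section $U$ is a bounded open rectangle whose closure lies in the strip $r/k-1/(4k^2)<\re s<r/k$. For a character $\chi$ and $\cA\subset\NN^r$, put
\[
Z_\chi^{\cA}(s)=\sum_{m\in\cA}\chi(P(m))P(m)^{-s},\qquad Z_\chi=Z_\chi^{\NN^r}.
\]
A random character is \emph{Haar} if its values at the primes are independent and uniform. It is \emph{almost Haar} if this holds for the primes outside some finite set $\cP$, conditionally on the values on $\cP$. For Haar $\chi$, the series $Z_\chi$ converges in mean square in $A^2(U)$ by \eqref{eq:l2}. Let $\mathcal S$ be the support of its law.

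\begin{lemma}\label{lem:limit}
If $f\in\mathcal S$ and $\veps>0$, the set of $\tau\ge0$ with $\|Z(\cdot+i\tau)-f\|_{A^2(U)}<\veps$ has positive lower density.
\end{lemma}

\begin{proof}
We remove the pole as in \cite[Section 3.3]{BK}. Let $S_Y(s)=\sum_{n\le Y}\nu(n)n^{-s}$. By \eqref{eq:count}, the Dirichlet series $(1-2^{r/k-s})(Z(s)-S_Y(s))$ has $\sigma_c\le r/k-1/(2k^2)$ and $\sigma_a\le r/k$. Its first factor is bounded away from zero on $U+i\RR$. Lemma \ref{lem:landau} and \eqref{eq:l2} therefore give
\[
\lim_{Y\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\|(Z-S_Y)(\cdot+i\tau)\|_{A^2(U)}^2\,d\tau=0.
\]
Let $\tau$ be uniform on $[0,T]$. By the Kronecker--Weyl theorem, $S_Y(\cdot+i\tau)$ converges in law, as $T\to\infty$, to the corresponding partial sum of $Z_\chi$ with $\chi$ Haar. Hence $Z(\cdot+i\tau)$ converges in law to $Z_\chi$ \cite[Theorem 3.2]{Bil}. Now apply the portmanteau theorem to an open ball about $f$.
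\end{proof}

\begin{lemma}\label{lem:almost}
If $\chi$ is almost Haar, every series $Z_\chi^{\cA}$ converges unconditionally in mean square in $A^2(U)$, and $Z_\chi\in\mathcal S$ almost surely.
\end{lemma}

\begin{proof}
Fix the values $\omega=(\chi(p))_{p\in\cP}$. Let $\sigma=\inf_U\re s$, and let $\nu_{\cA}(n)$ count the $m\in\cA$ with $P(m)=n$. Group the terms by the largest divisor $d$ of $P(m)$ composed of primes from $\cP$. For finite $\cA$ and small $\veps>0$, orthogonality in the other variables gives
\[
\big(\EE\|Z^{\cA}_\chi\|^2\big)^{1/2}\lesssim\sum_d\Big(\sum_{n:\,d\mid n}\nu_{\cA}(n)^2n^{-2\sigma}\Big)^{1/2}\le\sum_dd^{-\veps}\Big(\sum_n\nu_{\cA}(n)^2n^{-2\sigma+2\veps}\Big)^{1/2}.
\]
The sum over $d$ is finite. By \eqref{eq:l2}, the series converge unconditionally and uniformly in $\omega$. In particular $Z_\chi$ depends continuously on $\omega$ in mean square. If an open set has positive conditional probability for one $\omega$, it does so for all nearby $\omega$. It then has positive probability for a Haar character, so it meets $\mathcal S$.
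\end{proof}

\section{A random character adapted to $P$}\label{sec:cells}

We write $\vartheta=(r-1)c/k$, where $c>0$ will be small in terms of $r$ and $k$ only. Let $a$ be the left edge of $\Omega_\vartheta$, so that
\begin{equation}\label{eq:a}
r-ka=\Big(1+\frac1{rk}\Big)(r-1)c<rc.
\end{equation}

\subsection{Cells}

Fix $y\in(1,2)^r$ with $\QQ$-linearly independent coordinates. The numbers $\ell_i(y)$ are distinct and lie in $(1,2)$. For small $\eta>0$, the intervals
\[
H_i=[\ell_i(y),e^\eta\ell_i(y)),\qquad 1\le i\le k,
\]
are disjoint subsets of $[1,4]$. Let $e_1,\dots,e_k$ be the standard basis of $\QQ^k$, and let
\[
\Lambda=\{(\ell_1(x),\dots,\ell_k(x)):\ x\in\QQ^r\}.
\]
By Lemma \ref{lem:forms}(b), no $e_i$ lies in $\Lambda$.

\begin{lemma}\label{lem:null}
Let $\eta$ be small enough. Suppose that $1\le t\le k$, that $z_j\in H_{i_j}$ for $j\le t$, and that $\sum_jz_je_{i_j}$ lies in the real span of $\Lambda$. Then $t=k$ and the $i_j$ are distinct.
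\end{lemma}

\begin{proof}
Let $n_i$ be the number of $j$ with $i_j=i$. There are finitely many possible vectors $(n_i)$, and the real span of $\Lambda$ is closed. So for small $\eta$ the hypothesis puts $(n_i\ell_i(y))_i$ in this span. With $T=\operatorname{diag}(n_1,\dots,n_r)$, this says that $n_i\ell_i(y)=\ell_i(Ty)$ for all $i$. The choice of $y$ gives $n_i\ell_i=\ell_i\circ T$. By Lemma \ref{lem:forms}(a) all $n_i$ are equal, and hence equal to $1$.
\end{proof}

Fix such an $\eta$. Fix also $N_0\geq4$ larger than the coefficients of the $L_i$, the entries of the matrices $\gamma\in\Gamma$, the integers $P(\gamma\one)$, and the numerator and denominator of $P/(L_1\cdots L_k)$. A \emph{scale} is a number $N=N_0e^{\eta n}$ with $n=0,1,2,\dots$.

To each scale $N$ we assign $J=\lceil N^c\rceil$ indices $v$, called \emph{cells}, and we write $N_v=N$. Choose independent uniform random variables $\beta_v\in\RR/\ZZ$, one for each cell. If
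\begin{equation}\label{eq:minor}
\|n\beta_v\|\ge N^{-1/2}\qquad\text{for }1\le n\le J,
\end{equation}
we put
\[
B_v=\Big\{p\text{ prime}:\ p\in NH_1\cup\dots\cup NH_k,\quad\|p\beta_v\|\le\frac1{4k^2J}\Big\}.
\]
Otherwise we put $B_v=\emptyset$. A prime $p$ is \emph{attached to $v$} if $v$ is the only cell with $p\in B_v$. Its \emph{colour} is then the index $i$ with $p\in N_vH_i$. A prime attached to no cell is \emph{free}.

\begin{lemma}\label{lem:bohr}
Let $v$ be a cell of scale $N$.
\begin{itemize}
\item[(a)] We always have $\#B_v\lesssim N/J$.
\item[(b)] Suppose that the primes $p_1,\dots,p_t$ satisfy no nontrivial relation $\sum n_jp_j=0$ with integers $|n_j|<J$. Then they all lie in $B_v$ with probability at most $(3/J)^t$.
\end{itemize}
\end{lemma}

\begin{proof}
The indicator function of $\{\|x\|\le1/(2J)\}$ is at most $\frac3J\sum_{|n|<J}(1-|n|/J)e^{2\pi inx}$. Sum this with $x=q\beta_v$ over the integers $1\le q\le4N$. By \eqref{eq:minor} we get $\#B_v\lesssim N/J+N^{1/2}$, which is (a). For (b), multiply the bounds for $x=p_j\beta_v$ and integrate in $\beta_v$.
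\end{proof}

\subsection{Coherent points}

We call $m\in\NN^r$ \emph{coherent} if there is a cell $v$ such that, for every $i$, the number $\ell_i(m)$ is a prime attached to $v$ with colour $i$. Let $\cM$ be the set of coherent points, and $\cM_N$ the set of those whose cell has scale $N$.

\begin{proposition}\label{prop:many}
Almost surely, $\#\cM_N\gtrsim N^{r-(r-1)c}(\log N)^{-k}$ for all large scales $N$.
\end{proposition}

\begin{proof}
Let $W=\prod_iL_i(\one)$. Each form $W\ell_i$ has nonnegative integer coefficients with sum $W$. Apply Lemma \ref{lem:GTZ} to $\ell_i(\one+Wn)=1+W\ell_i(n)$. We find $\gtrsim N^r(\log N)^{-k}$ points $m\in NH_1\times\dots\times NH_r$ at which every $\ell_i(m)$ is prime. For these points $\ell_i(m)\in NH_i$ for all $i\le k$.

Fix such an $m$ and a cell $v$ of scale $N$, and put $t=1/(4k^2WJ)$. We may write $\beta_v=W\beta$ with $\beta$ uniform. By the pigeonhole principle, $\max_j\|m_j\beta\|\le t$ with probability at least $t^r$. In that case $\|\ell_i(m)\beta_v\|\le Wt$ for all $i$. Condition \eqref{eq:minor} fails with probability at most $2JN^{-1/2}$. So if $(r+1)c<1/2$, all the primes $\ell_i(m)$ lie in $B_v$ with probability $\gtrsim J^{-r}$.

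A given prime can belong to $B_{v'}$ for at most $k$ values of the scale $N_{v'}$. The probability that one of our $k$ primes lies in some $B_{v'}$ with $v'\ne v$ is thus at most $k^2\cdot2/(4k^2)=1/2$. This event is independent of $\beta_v$. Summing over $v$ and $m$, we obtain
\[
\EE\,\#\cM_N\gtrsim J(N/J)^r(\log N)^{-k}.
\]

The variable $\#\cM_N$ depends on $O(J)$ of the $\beta_{v'}$. By Lemma \ref{lem:bohr}(a), changing one of them alters the attachment of $O(N/J)$ primes. In any configuration, a given prime occurs in $O((N/J)^{r-1})$ points of $\cM_N$, because such a point is determined by $r-1$ further primes of the same cell. So the change in $\#\cM_N$ is $O((N/J)^r)$. The Efron--Stein inequality \cite[Section 3.1]{BLM} bounds the variance by $O(J(N/J)^{2r})$. Hence $\#\cM_N$ is below half its mean with probability $O((\log N)^{2k}/J)$. These probabilities are summable over the scales, and the Borel--Cantelli lemma applies.
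\end{proof}

Let $m\in\cM$ and $\gamma\in\Gamma$. The coordinates of $\gamma m$ are the nonzero entries of $\gamma$ multiplied by distinct larger primes. Thus $\gamma m$ is primitive, that is, its coordinates have no common factor. It determines $\gamma$ and $m$, since every attached prime has a unique colour. Moreover
\begin{equation}\label{eq:companion}
P(\gamma m)=P(\gamma\one)\,\ell(m).
\end{equation}
Let $\cR$ be the set of primitive points of $\NN^r$ that are not of the form $\gamma m$ with $\gamma\in\Gamma$ and $m\in\cM$.

\subsection{The character}

Consider the discrete abelian group
\[
G=\bigoplus_{p\text{ free}}\ZZ\ \oplus\ \bigoplus_v\QQ^k/\Lambda.
\]
We define a completely additive map $\Theta:\NN\to G$. If $p$ is free, $\Theta(p)$ generates the summand indexed by $p$. If $p$ is attached to $v$ with colour $i$, then $\Theta(p)$ is the class of $pe_i$ in the summand indexed by $v$. We write $\Theta_v$ for that component of $\Theta$.

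For given cells, let $\chi_0$ be the composition of $\Theta$ with a Haar-random element of the compact dual of $G$. This is a random character whose values at the free primes are independent and uniform. By construction,
\begin{equation}\label{eq:coherent}
\chi_0(\ell(m))=1\qquad(m\in\cM).
\end{equation}
Also $\EE\,\chi_0(n)\overline{\chi_0(n')}$ equals $1$ if $\Theta(n)=\Theta(n')$, and $0$ otherwise. The mean square of a sum over $\cA\subset\NN^r$ is therefore controlled by
\[
\cE(\cA)=\Big(\sum_{\xi\in G}\Big(\sum_{m\in\cA,\ \Theta(P(m))=\xi}P(m)^{-a}\Big)^2\Big)^{1/2}.
\]
This quantity is monotone and countably subadditive in $\cA$, and $\cE(\cA)\le\sum_{m\in\cA}P(m)^{-a}$.

\section{The main estimate}\label{sec:energy}

\begin{proposition}\label{prop:energy}
If $c$ is small enough in terms of $r$ and $k$, then $\cE(\cR)<\infty$ for almost every choice of the $\beta_v$.
\end{proposition}

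Put $\kappa=\frac rk-\frac1{k+1}$. Then $k\kappa=r-1+\frac1{k+1}>(1+\frac1{rk})(r-1)$. So we can fix $\veps\in(0,1/(8k))$, depending only on $r$ and $k$, such that
\begin{equation}\label{eq:eps}
(\kappa-\veps)\big(k-(3k+3)\veps\big)>\Big(1+\frac1{rk}\Big)(r-1).
\end{equation}
Set $\delta=\veps/(2k^2)$ and $\veps_0=\delta/(4r)$. We shall estimate $\cE(\cR\cap\cD_X)$ when $X$ is a large power of $2$.

We need some terminology. Let $m\in\cD_X$.
\begin{itemize}
\item A prime $p\geq N_0$ dividing $P(m)$ is \emph{carried} by the least index $i$ with $p\mid L_i(m)$, and by every basis that contains this index.
\item $Q_v=Q_v(m)$ is the set of prime divisors of $P(m)$ attached to $v$, and $d_v$ is their product.
\item A prime is \emph{large} if it exceeds $X^{1/(4k)}$. A cell is \emph{large} if $N_v>X^{1/(4k)}$, and \emph{small} otherwise. Note that $P(m)$ has at most $4k^2+1$ large prime divisors.
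\item A set of primes is \emph{dissociated} if it satisfies no nontrivial relation $\sum n_pp=0$ with integers $|n_p|\le X^{2c}$. The largest size of a dissociated subset of $Q$ is denoted by $\rk Q$.
\end{itemize}

The values of the forms in a basis $I$ determine $m$ and are $O(X)$. Hence, for all positive integers $n_i$,
\begin{equation}\label{eq:div}
\#\{m\in\cD_X:\ n_i\mid L_i(m)\text{ for }i\in I\}\lesssim X^r\prod_{i\in I}n_i^{-1}.
\end{equation}

\begin{lemma}\label{lem:affine}
Let $\alpha_0,\dots,\alpha_t\in\QQ$, with $t\geq1$ and $\alpha_1\cdots\alpha_t\ne0$. The number of $m\in\cD_X$ for which some basis carries distinct large primes $p_1,\dots,p_t$ with $\sum_{j\geq1}\alpha_jp_j=\alpha_0$ is $O(X^{r-1/(4k)})$, uniformly in the $\alpha_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, the number is $\lesssim X^r\sum(p_1\cdots p_t)^{-1}$, summed over the solutions in large primes of size $O(X)$. The other primes determine $p_t$, which exceeds $X^{1/(4k)}$. The sum of $1/p$ over the large primes of size $O(X)$ is bounded.
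\end{proof}

\subsection{Exceptional points}

A point $m\in\cR\cap\cD_X$ is \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] $\min_jm_j\le X^{1-\veps_0}$.
\item[(E2)] $P(m)/\rad P(m)>X^\veps$.
\item[(E3)] The large primes carried by some basis do not form a dissociated set.
\item[(E4)] Some large cell $v$ has $1\le\#Q_v\le k$ and $\Theta_v(P(m))=0$.
\end{itemize}

\begin{lemma}\label{lem:exceptional}
The number of $m\in\cR\cap\cD_X$ satisfying \textup{(E2)}, \textup{(E3)} or \textup{(E4)} is $O(X^{r-\delta})$.
\end{lemma}

\begin{proof}
We have
\[
\frac{P(m)}{\rad P(m)}\lesssim\prod_i\frac{L_i(m)}{\rad L_i(m)}\prod_{i<j}\gcd(L_i(m),L_j(m)).
\]
Under (E2), one of these factors is $\gtrsim X^{2\delta}$. Then some $L_i(m)$ has a squarefull divisor $\gtrsim X^{2\delta}$, or two of the $L_i(m)$ have a common divisor of that size. Any two of the forms belong to a basis. So \eqref{eq:div} gives $O(X^{r-\delta})$ points in both cases.

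For (E3), apply Lemma \ref{lem:affine} to each of the $X^{O(c)}$ possible relations. For small $c$ this gives $O(X^{r-1/(8k)})$ points.

Now suppose that (E4) holds but (E2) and (E3) fail. Put $N=N_v$. No square of a large prime divides $P(m)$. By Lemma \ref{lem:null}, $Q_v$ consists of one prime $p_i$ of each colour $i$, and $(p_i)_i\in\Lambda$. Thus $p_i=\ell_i(m^*)$ with $m^*=(p_1,\dots,p_r)\in\cM$.

Every linear dependence among the $\ell_i$ yields a relation with bounded coefficients among the corresponding $p_i$. Since (E3) fails, no basis carries more than $r$ of the $p_i$. Apply Lemma \ref{lem:forms}(c), with $w_i$ the number of these primes carried by $i$. It shows that every index carries exactly one of them. So there is a permutation $\pi$ such that
\[
L_i(m)=n_iq_i,\qquad q_i=p_{\pi(i)},\qquad 1\le n_i\le D,
\]
where $D\asymp X/N$. The primes $q_1,\dots,q_r$ are carried by a basis, so $\ell_{\pi(1)},\dots,\ell_{\pi(r)}$ are linearly independent. Write $L_i=\sum_{j\le r}\alpha_{ij}x_j$ and $\ell_{\pi(i)}=\sum_{j\le r}\mu_{ij}\ell_{\pi(j)}$. Then, for every $i$,
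\begin{equation}\label{eq:bilinear}
q_i=\sum_{j\le r}\mu_{ij}q_j,\qquad\sum_{j\le r}(\alpha_{ij}n_j-\mu_{ij}n_i)q_j=0.
\end{equation}

Assume that $\alpha_{ij}n_j=\mu_{ij}n_i$ for all $i$ and $j$. The map $Tx=(n_j\ell_{\pi(j)}(x))_{j\le r}$ then satisfies $L_i\circ T=n_i\ell_{\pi(i)}$ and $Tm^*=m$. Hence $T$ is a positive multiple of some $\gamma\in\Gamma$. Both $m$ and $\gamma m^*$ are primitive, so they are equal. This contradicts $m\in\cR$.

Therefore, for some $i$, the second equation in \eqref{eq:bilinear} has a nonzero coefficient. Necessarily $i>r$. We fix $N$, $\pi$ and $i$, and count the points $m=(n_jq_j)_{j\le r}$ in two ways.

First choose $q_1,\dots,q_r$. They determine $q_i$, a prime $\geq N$ different from all of them. It divides $\sum_j\alpha_{ij}n_jq_j$, so one of the $n_j$ is determined modulo $q_i$ by the others. This gives $\lesssim N^rD^{r-1}(1+D/N)\lesssim X^r(D^{-1}+N^{-1})$ points.

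Alternatively, choose $n_1,\dots,n_r$ and $n_i$ first. Then $q_1,\dots,q_r$ satisfy a nontrivial linear equation. This gives $\lesssim D^{r+1}N^{r-1}\lesssim X^rD/N$ points.

The smaller of the two bounds is $O(X^rN^{-1/2})$. Summing over the scales $N>X^{1/(4k)}$ gives $O(X^{r-1/(8k)})$.
\end{proof}

\subsection{Points with small fibres}

A cell $v$ is \emph{light} for $m$ if it is small, $1\le\#Q_v\le k$, and $p^2\nmid P(m)$ for all $p\in Q_v$. Let $\mathcal F_X$ be the set of non-exceptional $m\in\cR\cap\cD_X$ that satisfy one of the following.
\begin{itemize}
\item[(F1)] The product of the free primes dividing $P(m)$ exceeds $X^\veps$.
\item[(F2)] The product of the $d_v$ over the light cells exceeds $X^\veps$.
\item[(F3)] Some large cell $v$ has $1\le\#Q_v\le k$ and $\rk Q_v<1+\frac rk\#Q_v$.
\end{itemize}

\begin{lemma}\label{lem:fibre}
Uniformly in $\xi\in G$, there are $O(X^{r-\delta})$ points $m\in\mathcal F_X$ with $\Theta(P(m))=\xi$.
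\end{lemma}

\begin{proof}
In case (F1), the product $q$ of the free primes is determined by $\xi$, and $q\lesssim X^k$. Some $L_i(m)$ is a multiple of a divisor of $q$ of size $\gtrsim X^{\veps/k}$. The divisor bound and \eqref{eq:div} give $O(X^{r-\veps/(2k)})$ points.

In case (F2), each light cell has $d_v\le4^kX^{1/4}$. We can therefore select light cells such that the product $d$ of their $d_v$ lies in $(X^\veps,X^{1/2}]$. For given $d$, assign each of its primes to a form that it divides. Each assignment confines $m$ to a lattice of index $d$ containing $d\ZZ^r$. This lattice has
\[
\lesssim X^r/d\le X^{r-\veps/(2k)}d^{-1+1/(2k)}
\]
points in $\cD_X$. For a light cell, $\sum_{p\in Q_v}\Theta_v(p)$ is prescribed by $\xi$. Since $e_i\notin\Lambda$, one prime of $Q_v$ is determined by its colour and by the other primes. So there are $O(N_v^{t-1})$ possible sets $Q_v$ of size $t\le k$, and
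\[
\sum_{Q_v}k^{\#Q_v}d_v^{-1+1/(2k)}\lesssim N_v^{-1/2}.
\]
The number of points is thus $\lesssim X^{r-\veps/(2k)}\prod_v(1+O(N_v^{-1/2}))$. The product converges because $c<1/2$.

In case (F3), the component $\xi_v$ is nonzero because (E4) fails. Given $\xi$, there are therefore $O(\log X)$ choices of $v$. By Lemma \ref{lem:forms}(c), some basis carries a subset $Q'\subset Q_v$ with $\#Q'\ge\frac rk\#Q_v$. It is dissociated because (E3) fails, and by (F3) it is a maximal dissociated subset of $Q_v$. So each prime in $Q_v$ is a rational combination of the primes in $Q'$, with numerators and denominators at most $X^{2c}$.

Insert these combinations into $\sum_{p\in Q_v}\Theta_v(p)=\xi_v$. Then apply a linear functional on $\QQ^k/\Lambda$, chosen in terms of $\xi_v$ only, that does not vanish at $\xi_v$. We obtain an equation $\sum_{p\in Q'}\alpha_pp=\alpha_0\ne0$ from a list of $X^{O(c)}$ equations. Some $\alpha_p$ is nonzero, and we delete the terms with $\alpha_p=0$. Lemma \ref{lem:affine} now gives $\lesssim X^{r-1/(4k)+O(c)}\log X$ points, which suffices for small $c$.
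\end{proof}

\subsection{The remaining points}

At the points that are left, almost all of $P(m)$ consists of primes that share cells to an unlikely extent. We measure this by two quantities.

For $m\in\cD_X$, consider families $(F_v)$ of disjoint nonempty sets of prime divisors of $P(m)$, indexed by distinct cells, with $F_v\subset B_v$. The \emph{size} of a family is the product of all its primes; the empty family has size $1$. Define:
\begin{itemize}
\item $u_1(m)$, the largest size of a family in which every cell is small and has $\#F_v>k$;
\item $u_2(m)$, the largest size of a family in which every cell is large and has $\rk F_v\ge1+\kappa\,\#F_v$.
\end{itemize}
These two variables depend on disjoint sets of the $\beta_v$, so they are independent. Put $\lambda=c(\kappa-\veps)$.

\begin{lemma}\label{lem:u}
\begin{itemize}
\item[(a)] For every choice of the $\beta_v$, we have $\sum_{m\in\cD_X}P(m)^{-r/k}u_1(m)^\lambda\lesssim(\log X)^r$.
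\item[(b)] For every $m\in\cD_X$, we have $\EE\,u_2(m)^\lambda\lesssim1$.
\end{itemize}
Both bounds are uniform.
\end{lemma}

\begin{proof}
(a) Take a family of size $u=u_1(m)$, and let $n_i$ be the product of its primes carried by $i$. Lemma \ref{lem:forms}(c), with $w_i=c(1-\veps)\log n_i-\log L_i(m)$, gives a basis $I$ such that
\[
P(m)^{-r/k}u^{c(1-\veps)r/k}\lesssim\prod_{i\in I}\frac{n_i^{c(1-\veps)}}{L_i(m)}.
\]
Each $F_v$ has more than $k$ elements, so $\prod_vN_v\le u^{1/(k+1)}$. Let $F_v'$ be the part of $F_v$ carried by $I$. Since $\lambda\le c(1-\veps)r/k-c/(k+1)$, we get
\[
P(m)^{-r/k}u^\lambda\lesssim\prod_{i\in I}\frac1{L_i(m)}\prod_{v:\,F_v'\ne\emptyset}\Big(N_v^{-c}\prod_{p\in F_v'}p^{c(1-\veps)}\Big).
\]
We sum the right side over all $I$, all $(F_v')$, all assignments of the primes to indices in $I$, and all $m$ with the resulting divisibilities. The sum of $\prod_{i\in I}L_i(m)^{-1}$ over these $m$ is $\lesssim(\log X)^r\prod_{i\in I}n_i^{-1}$. The total is therefore
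\[
\lesssim(\log X)^r\prod_v\Big(1+N_v^{-c}\Big(\prod_{p\in B_v}\big(1+rp^{c(1-\veps)-1}\big)-1\Big)\Big).
\]
By Lemma \ref{lem:bohr}(a), $\sum_{p\in B_v}p^{c(1-\veps)-1}\lesssim N_v^{-c\veps}$. So the factor indexed by $v$ is $1+O(N_v^{-c-c\veps})$. There are $O(N^c)$ cells of scale $N$, and hence the product is bounded.

(b) Bound the maximum defining $u_2(m)^\lambda$ by the sum over all families. There are $O(1)$ ways to choose disjoint sets $F$ of large prime divisors of $P(m)$. A given $F$ can be contained in $B_v$ for at most $k$ scales $N=N_v$. These scales are $O(X)$, so $J\le X^{2c}$. For each of the $J$ cells of such a scale, Lemma \ref{lem:bohr}(b) bounds the probability of $F\subset B_v$ by $O(J^{-\rk F})$. Also $\prod_{p\in F}p^\lambda\lesssim J^{\kappa\#F}$. Distinct cells are independent, so each $F$ contributes a factor $\lesssim J^{1-\rk F+\kappa\#F}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
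On $\cD_X$ we have $P(m)^{-a}\lesssim X^{r-ka}P(m)^{-r/k}$. By \eqref{eq:walls}, the points satisfying (E1) contribute $O(X^{r-ka-\veps_0/(2k)})$ to $\cE(\cR\cap\cD_X)$.

At all other points $P(m)\gtrsim X^{k(1-\veps_0)}$, so $P(m)^{-a}\lesssim X^{-ka+\delta/4}$. By Lemma \ref{lem:exceptional}, the other exceptional points contribute $O(X^{r-ka-3\delta/4})$. By Lemma \ref{lem:fibre},
\[
\cE(\mathcal F_X)\lesssim X^{-ka+\delta/4}\big(X^r\cdot X^{r-\delta}\big)^{1/2}=X^{r-ka-\delta/4}.
\]
By \eqref{eq:a}, these three exponents are negative when $c$ is small.

Let $\mathcal G_X$ be the set of non-exceptional points of $\cR\cap\cD_X$ outside $\mathcal F_X$, and let $m\in\mathcal G_X$. We claim that every large cell with $Q_v\neq\emptyset$ satisfies $\rk Q_v\ge1+\kappa\#Q_v$. If $\#Q_v\le k$, this follows from the failure of (F3). If $\#Q_v\ge k+1$, Lemma \ref{lem:forms}(c) and the failure of (E3) give $\rk Q_v\ge\frac rk\#Q_v\geq1+\kappa\#Q_v$.

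So the product of the $d_v$ over the large cells is at most $u_2(m)$. The product over the small cells with $\#Q_v>k$ is at most $u_1(m)$. The free primes and the light cells each contribute at most $X^\veps$ to $\rad P(m)$. Any other cell with $Q_v\neq\emptyset$ has $\#Q_v\le k$ and contains a prime $p$ with $p^2\mid P(m)$, so $d_v\le(4p)^k\le p^{2k}$. Since (E2) fails, these cells contribute at most $X^{2k\veps}$, and $\rad P(m)\geq P(m)X^{-\veps}$. Altogether,
\[
u_1(m)u_2(m)\ge P(m)X^{-(2k+3)\veps}\gtrsim X^{k-(3k+3)\veps}.
\]
Lemma \ref{lem:u} and the independence of $u_1(m)$ and $u_2(m)$ now give
\begin{align*}
\EE\sum_{m\in\mathcal G_X}P(m)^{-a}&\lesssim X^{r-ka-\lambda(k-(3k+3)\veps)}\ \EE\sum_{m\in\cD_X}P(m)^{-r/k}\big(u_1(m)u_2(m)\big)^\lambda\\
&\lesssim X^{r-ka-\lambda(k-(3k+3)\veps)}(\log X)^r.
\end{align*}
The exponent is negative by \eqref{eq:a} and \eqref{eq:eps}. Summing over $X$, we conclude that $\cE(\cR)$ has finite expectation.
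\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $\vartheta_0$ so small that the conditions on $c$ in Sections \ref{sec:cells} and \ref{sec:energy} hold and $rc<1/(4k)$. Let $\vartheta<\vartheta_0$, and let $K\subset\Omega_\vartheta$ be compact with connected complement. Take a bounded open rectangle $U\supset K$ with $\overline U\subset\Omega_\vartheta$. By Mergelyan's theorem and Lemma \ref{lem:limit}, it suffices to show that $\mathcal S=A^2(U)$.

Fix $b$ with $\sup_U\re s<b<r/k-\vartheta$, so that $kb<r-(r-1)c$. Let $\eta_0$ be given by Lemma \ref{lem:laplace}. Carry out the construction of Section \ref{sec:cells} with $\eta\le\eta_0/k$. Fix values of the $\beta_v$ for which the conclusions of Propositions \ref{prop:many} and \ref{prop:energy} hold.

\subsection{The coherent points approximate every function}

For each attached prime $p$ of colour $1$, put
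\[
f_p(s)=\sum_{m\in\cM,\ m_1=p}\ell(m)^{-s}.
\]
We order these functions by the scale of the cell of $p$, and check the hypotheses of Lemma \ref{lem:pechersky}. First, $\|f_p\|\lesssim p^{r-1-ka}$ and $r-ka<1/2$, so $\sum\|f_p\|^2<\infty$.

Next let $g\ne0$, and take $\varphi$ and a large $u$ as in Lemma \ref{lem:laplace}. For $m\in\cM_N$, the number $\log\ell(m)$ lies in the interval $\log(N^k\ell(y))+[0,k\eta)$. These intervals tile a half-line. Let $N$ be the scale whose interval contains $u$. Proposition \ref{prop:many} gives
\[
\sum_p|\langle f_p,g\rangle|\ge\Big|\sum_{m\in\cM_N}\varphi(\log\ell(m))\Big|\ge\tfrac12e^{-bu}\,\#\cM_N\gtrsim\frac{N^{r-(r-1)c-kb}}{(\log N)^k}.
\]
The right side is unbounded, so the series diverges. Lemma \ref{lem:pechersky} thus applies to $(f_p)$, and also after finitely many terms are removed.

\subsection{Conclusion}

For a character $\chi$, put
\[
E_\chi(s)=\sum_{d\geq1}\frac{\chi(d)^k}{d^{ks}},\qquad M_\chi(s)=\sum_{\gamma\in\Gamma}\frac{\chi(P(\gamma\one))}{P(\gamma\one)^{s}},\qquad F_\chi(s)=\sum_{m\in\cM}\frac{\chi(\ell(m))}{\ell(m)^{s}}.
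\]
Since $ka>1$, the function $E_\chi$ is an absolutely convergent Euler product with no zero on $\overline U$. If $\chi$ is almost Haar, then Lemma \ref{lem:almost}, the homogeneity of $P$ and \eqref{eq:companion} give
\begin{equation}\label{eq:factor}
Z_\chi=E_\chi\,\big(M_\chi F_\chi+Z^{\cR}_\chi\big).
\end{equation}
For every fixed character $\omega$ and every $\cA\subset\cR$, the series $Z^{\cA}_{\omega\chi_0}$ converges in mean square, and
\begin{equation}\label{eq:uniform}
\EE\|Z^{\cA}_{\omega\chi_0}\|^2\le\operatorname{area}(U)\,\cE(\cA)^2.
\end{equation}
This bound does not depend on $\omega$, which lets us choose $\omega$ last.

The primes dividing the integers $P(\gamma\one)$ are free, and $M$ has no zero on $\overline U$. So $M_{\chi_0}$ has no zero on $\overline U$ with positive probability. Hence the support of the law of $(E_{\chi_0},M_{\chi_0},Z^{\cR}_{\chi_0})$ in $C(\overline U)^2\times A^2(U)$ contains a point $(E_*,M_*,R_*)$ such that $E_*$ and $M_*$ are holomorphic in $U$ and zero-free on $\overline U$.

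Let $f\in A^2(U)$ and $0<\epsilon<1$. Put $F_*=(f/E_*-R_*)/M_*$. Let $\rho>0$ be the probability that $E_{\chi_0}$, $M_{\chi_0}$ and $Z^{\cR}_{\chi_0}$ are within $\epsilon$ of $E_*$, $M_*$ and $R_*$ respectively. Since $\cE(\cR)<\infty$, dominated convergence gives $Y\ge N_0$ such that
\[
\sum_{d>Y}d^{-ka}<\epsilon,\qquad\operatorname{area}(U)\,\cE\big(\{m\in\cR:P(m)>Y\}\big)^2<\frac{\rho\epsilon^2}4.
\]
By the previous subsection, there are unimodular $z_p$, equal to $1$ for $p\le Y$, such that $\sum z_pf_p$ converges to a function at distance less than $\epsilon$ from $F_*$. Choose a scale $N_1>Y$ so large that the partial sum over the scales up to $N_1$ is also within $\epsilon$ of $F_*$, and so that
\[
\operatorname{area}(U)\sum_{N>N_1}\sum_{m\in\cM_N}\ell(m)^{-2a}<\frac{\rho\epsilon^2}4.
\]

Let $\cP$ consist of the primes up to $Y$ and the primes attached to cells of scale at most $N_1$. Define a random character $\omega$, independent of $\chi_0$, as follows. On the primes of colour $1$ in $\cP$ it equals $z_p$. On the rest of $\cP$ it equals $1$. Outside $\cP$ its values are independent and uniform. Then $\chi=\omega\chi_0$ is almost Haar.

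Since $\omega(n)=1$ for $n\le Y$, we have $M_\chi=M_{\chi_0}$ and $|E_\chi-E_{\chi_0}|\le2\epsilon$ on $\overline U$. The series $Z^{\cR}_\chi$ and $Z^{\cR}_{\chi_0}$ have the same terms with $P(m)\le Y$. By \eqref{eq:uniform} and Chebyshev's inequality, they are within $2\epsilon$ of each other outside an event of probability at most $\rho/2$.

By \eqref{eq:coherent}, the part of $F_\chi$ coming from the scales up to $N_1$ is exactly the chosen partial sum of $\sum z_pf_p$. The other terms of $F_\chi$ are orthogonal, because the integers $\ell(m)$ are distinct and have no prime factor in $\cP$. So $\|F_\chi-F_*\|\le2\epsilon$ outside an event of probability at most $\rho/4$.

By \eqref{eq:factor}, with probability at least $\rho/4$ we have $\|Z_\chi-f\|\le C\epsilon$, where $C$ depends only on $f$, $E_*$, $M_*$ and $R_*$. Lemma \ref{lem:almost} shows that $f$ is within $C\epsilon$ of $\mathcal S$. Since $\epsilon$ is arbitrary and $\mathcal S$ is closed, $f\in\mathcal S$. \qed

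\section{Examples and further discussion}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:witten}]
Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights. For a positive root $\alpha$, put $L_\alpha(m)=\langle\sum_jm_j\varpi_j,\alpha^\vee\rangle$. These forms have nonnegative integer coefficients and are pairwise non-proportional. The simple roots give the coordinates. By Weyl's formula, the irreducible representation of highest weight $\sum_j(m_j-1)\varpi_j$ has dimension $P(m)=\prod_{\alpha>0}L_\alpha(m)/L_\alpha(\one)$. Thus $Z=\zeta_{\mathfrak g}$.

We check that $P$ is balanced. The sum of the orthogonal projections onto the $k$ coroot lines commutes with the Weyl group, which acts irreducibly. This sum is therefore $k/r$ times the identity. Let $S$ be a subspace of dimension $j$ with $0<j<r$, and let $\Pi$ be the orthogonal projection onto $S$. Taking traces gives
\[
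\sum_{\alpha>0}\frac{\langle\Pi\alpha^\vee,\Pi\alpha^\vee\rangle}{\langle\alpha^\vee,\alpha^\vee\rangle}=\frac{jk}r.
\]
The root system is irreducible, so some coroot is neither in $S$ nor orthogonal to $S$. Hence $S$ contains fewer than $jk/r$ positive coroots.

It remains to examine $M$. The permutation underlying $\gamma\in\Gamma$ preserves the number of positive coroots in the span of two simple ones. It is thus an automorphism of the Coxeter graph, and it determines $\gamma$ by Lemma \ref{lem:forms}(d). In the simply laced case, the permutation matrix of each such automorphism lies in $\Gamma$, so $M$ is the constant $\#\Gamma$. In the other cases the graph has at most two automorphisms, so $M(s)=1$ or $M(s)=1+n^{-s}$ with $n\in\NN$. In all cases $M$ has no zero with $\re s>0$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
The point $\sigma$ lies in $\Omega_\vartheta$ when $\vartheta$ is slightly smaller than $r/k-\sigma$. Let $K$ be a small closed disc about $\sigma$. The first assertion follows from Cauchy's estimates, on approximating a polynomial with prescribed derivatives at $\sigma$. For the second, approximate $w+s-\sigma$ on $K$. By Rouch\'e's theorem, $K+i\tau$ contains a solution for a set of $\tau$ of positive lower density. Each solution accounts for a set of $\tau$ of bounded measure.
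\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MT}]
Any $r$ of the $r+1$ forms are linearly independent, so their product is balanced. The set $\Gamma$ consists of the permutation matrices, and $M(s)=r!\,r^{-s}$ has no zeros.
\end{proof}

The strict inequality in Definition \ref{def:balanced} cannot be replaced by a weak one. The Weyl polynomial of $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ satisfies the weak inequality. Its zeta function $\zeta_{\mathfrak{sl}_3}^2$ has no simple zero, so it is not strongly universal in any strip.

We have not proved universality for compact sets that stretch across the union of the strips $\Omega_\vartheta$. The obstacle is that the saving in Lemma \ref{lem:u} and the loss in Proposition \ref{prop:many} are both proportional to $c$. The random model, on the other hand, converges for $\re s>r/(2k)$.

\begin{question}
Let $\mathfrak g$ be simple of rank at least two. Is $\zeta_{\mathfrak g}$ strongly universal in a strip whose right edge is $r/k$? If its poles are disregarded, is it strongly universal in all of $\{r/(2k)<\re s<r/k\}$?
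\end{question}

For $\mathfrak{sl}_2$ the last strip is exactly the one in Voronin's theorem.

\begin{question}
Which finite families of Witten zeta functions are jointly universal?
\end{question}

\end{document}
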